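\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\DsR}{\Delta_{\mathrm{sR}}}
\newcommand{\ncomp}{\nu_{\mathrm{comp}}}
\newcommand{\nbar}{\overline{\nu}}

\begin{document}

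\title[Quantum limits for periodic Reeb flows]{Quantum limits on contact $3$-manifolds with periodic Reeb flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider eigenfunctions of $-h^2\DsR+\delta_h^2W$, with $\delta_h\to0$ at an arbitrary rate, on any closed contact $3$-manifold whose Reeb flow is periodic. We show that the whole subelliptic part of a quantum limit satisfies a second invariance property, and we compute the Hamiltonians that govern it. They combine the potential, the Webster curvature and the holonomy along Reeb orbits. In constant curvature only the potential remains. This removes the condition $\delta_h\gg h$ from a theorem of Rivi\`ere and extends it to all subelliptic scales. In variable curvature that condition turns out to be sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a closed connected manifold of dimension $3$, endowed with an oriented contact distribution $D$ and a smooth metric $g$ on $D$. Let $\alpha$ be the contact form such that $d\alpha|_D$ is the area form of $g$, let $V$ be its Reeb vector field, and set $d\mu_L:=|\alpha\wedge d\alpha|$. The sub-Riemannian Laplacian $\DsR$ is the $\mu_L$-divergence of the horizontal gradient. Our only geometric assumption is that the Reeb flow is \emph{periodic}:
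$$\varphi_V^{2\pi}=\operatorname{Id}.$$
Shorter orbits are allowed, and the value $2\pi$ just normalizes $g$. For $F\in\cC^\infty(\cM)$ and a local direct orthonormal frame $(e_1,e_2)$ of $D$, we set
$$\widehat F:=\frac1{2\pi}\int_0^{2\pi}F\circ\varphi_V^t\,dt,\qquad \Omega_F:=e_1(F)e_2-e_2(F)e_1.$$
If $V(F)=0$, then $\Omega_F$ commutes with $V$ and lifts the Hamiltonian vector field of $F$ on the space of Reeb orbits. The model example is the unit tangent bundle $SM$ of a closed oriented surface of curvature $K=\pm1$, with $\DsR=X^2+X_\perp^2$. There $X$ is the geodesic vector field, $V$ rotates the fibers, $X_\perp=[X,V]$ and $(e_1,e_2)=(X,KX_\perp)$.

Given $W\in\cC^\infty(\cM,\IR)$, we consider sequences of solutions to
\begin{equation}\label{e:eigen}
\left(-h^2\DsR+\delta_h^2W\right)\psi_h=E_h\psi_h,\quad\|\psi_h\|_{L^2}=1,\quad E_h\to E_0>0,\quad 0\le\delta_h\to0,
\end{equation}
as $h\to0^+$. A \emph{quantum limit} is a weak limit $\nu$ of $|\psi_h|^2d\mu_L$. After extraction, it splits into nonnegative $V$-invariant measures and a semiclassical part $\ncomp$:
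\begin{equation}\label{e:decomposition}
\nu=\ncomp+\nbar_\infty+\sum_{k\ge0}\left(\nu_{k,\infty}^++\nu_{k,\infty}^-\right).
\end{equation}
In terms of the frequency $n$ along $V$, the measure $\ncomp$ corresponds to $|n|\lesssim h^{-1}$, the measure $\nbar_\infty$ to $h^{-1}\ll|n|\ll h^{-2}$, and $\nu_{k,\infty}^\pm$ to the Landau level $(2k+1)h^2n\simeq\pm E_0$. This decomposition is due to Arnaiz and Rivi\`ere~\cite{AR} on unit tangent bundles, and the invariance of $\nu-\ncomp$ by $V$ goes back to Colin de Verdi\`ere, Hillairet and Tr\'elat~\cite{CHT}. We derive the version that we need in \S\ref{ss:reeb}.

The main theorem of Rivi\`ere~\cite{Riv} states that, on $SM$ and for $\delta_h\gg h$, each $\nu_{k,\infty}^\pm$ is invariant by $\Omega_{\widehat W}$. Three questions are left open there: the range $\delta_h\lesssim h$, the measure $\nbar_\infty$, and general periodic Reeb flows. We answer all three.

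\subsection{Main results}

Denote by $\kappa$ and $\tau$ the curvature and the torsion of the Tanaka--Webster connection on $D$ (see \S\ref{ss:frame}). One has $\tau=0$ exactly when $\varphi_V^t$ preserves $g$, and $\kappa$ is then the Gauss curvature of the space of orbits. In particular, $\tau=0$ and $\kappa=K$ on $SM$.

\begin{theorem}\label{t:constant}
Suppose that $\tau=0$ and that $\kappa$ is constant, for instance $\cM=SM$. Let $\nu$ be a quantum limit for~\eqref{e:eigen} with $\delta_h>0$. Then, for every $a\in\cC^1(\cM)$ and every $k\geq0$,
$$\int_\cM\Omega_{\widehat W}(a)\,d\nbar_\infty=0\quad\text{and}\quad\int_\cM\Omega_{\widehat W}(a)\,d\nu_{k,\infty}^\pm=0.$$
\end{theorem}

No lower bound on $\delta_h$ is required. The choice $\delta_h=h$ gives the eigenfunctions of the fixed operator $-\DsR+W$. Since no subelliptic scale is left out, we get a conclusion for $\nu$ itself.

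\begin{coro}\label{c:orbit}
Under the assumptions of Theorem~\ref{t:constant}, every Reeb orbit $\Gamma$ with $\nu(\Gamma)>0$ consists of critical points of $\widehat W$.
\end{coro}

In general, the geometry competes with the potential. Parallel transport along the Reeb flow during the time $2\pi$ rotates $D$ by an angle $2\pi\vartheta$. By Lemma~\ref{l:holonomy}, $\vartheta$ can be chosen to be a smooth real $V$-invariant function, with $\vartheta=0$ if $\tau=0$. After extraction, we may assume that
$$\delta_h^2h^{-2}\to\eps_0\in[0,+\infty].$$

\begin{theorem}\label{t:general}
Let $\nu$ be a quantum limit for~\eqref{e:eigen} and let $k\ge0$.
\begin{enumerate}
\item If $\eps_0=+\infty$, then $\nu_{k,\infty}^\pm$ is invariant by $\Omega_{\widehat W}$.
\item If $\eps_0<+\infty$, then $\nu_{k,\infty}^\pm$ is invariant by $\Omega_{F_k}$, where
$$F_k:=\eps_0\widehat W+k(k+1)\widehat\kappa-\frac{(2k+1)^2}{2}\vartheta.$$
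\item One has $\nbar_\infty=\int_{[0,1]}\nbar_s\,dm(s)$, where $m$ is a finite measure and $\nbar_s$ is a probability measure invariant by $V$ and by $\Omega_{\overline F_s}$, with
$$\overline F_s:=(1-s)\widehat W+s\left(\widehat\kappa-2\vartheta\right).$$
If $\eps_0<+\infty$, then $m$ is carried by $\{1\}$.
\end{enumerate}
\end{theorem}

The parameter $s$ reflects a new scale. The potential dominates ($s=0$) for $|n|\gg(h\delta_h)^{-1}$, and the geometry dominates ($s=1$) for $|n|\ll(h\delta_h)^{-1}$. Theorem~\ref{t:general} also covers $W\equiv0$. It does not contain Theorem~\ref{t:constant}, in which the potential acts even when it is far smaller than the (constant) geometric terms.

When $\delta_h=O(h)$, the same Hamiltonians obey a Bohr--Sommerfeld rule.

\begin{theorem}\label{t:support}
If $\eps_0<+\infty$, then $F_k$ is constant modulo $2k+1$ on the support of $\nu_{k,\infty}^++\nu_{k,\infty}^-$. In particular, this measure is carried by finitely many level sets of $F_k$.
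\end{theorem}

In Appendix~\ref{a:sharp}, we show that every level set of $F_k$ does carry a quantum limit when $\tau=0$, the circle action is free and $V(W)=0$. It follows that Theorem~\ref{t:constant} fails in variable curvature in both directions in which it extends~\cite{Riv}. It fails for $\nu_{1,\infty}^+$ for every finite value of $\eps_0$, and it fails for $\nbar_\infty$ for some $\delta_h\gg h$. We do not determine which invariant measures are quantum limits for a general $W$.

\begin{remark}
Replacing $\mu_L$ by another smooth volume adds a potential to $\DsR$, up to unitary conjugation, so that case is covered with $\delta_h=h$. Another example is the structure of~\cite{AR} over a Zoll sphere of Gauss curvature $K$, where the Reeb flow is the geodesic flow. It has a global frame with $[e_1,e_2]=-V$, $[V,e_1]=-Ke_2$ and $[V,e_2]=e_1$. The formulas of \S\ref{ss:frame} give $\kappa=(1+K)/2$ and, up to additive constants, $\vartheta=\widehat\kappa$ and $F_k=\eps_0\widehat W-\frac14(2k^2+2k+1)\widehat K$.
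\end{remark}

\subsection{Relation with magnetic Laplacians and Zoll manifolds}

If $\tau=0$ and $V(W)=0$, joint eigenfunctions with $V$ are eigenfunctions of magnetic Laplacians. Their Landau levels are described by Toeplitz operators~\cite{GU,Cha,Kor}, and the examples of Appendix~\ref{a:sharp} belong to this circle of ideas. The closest result to Theorem~\ref{t:constant} after~\cite{Riv} is due to Charles and Lefeuvre~\cite[Th.~1.3]{CL}. On hyperbolic surfaces, they prove invariance by the averaged potential at all subcritical magnetic energies. At energy zero, this corresponds to Theorem~\ref{t:constant} for $\delta_h=h$, $V(W)=0$ and a single Fourier mode $n$. They also indicate an extension to larger potentials and announce a sequel on surfaces of variable curvature. Like theirs, our proof of Theorem~\ref{t:constant} relies on Weinstein's averaging method~\cite{Wei}. In our setting both the potential and the torsion may couple the Fourier modes, so there is no reduction to a magnetic operator.

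Theorem~\ref{t:general} is a subelliptic counterpart of the work of Maci\`a and Rivi\`ere on Zoll manifolds~\cite{MR}, where a geometric term also competes with the potential. The existence of such a term here is suggested by the Birkhoff normal form of~\cite{CHT}, whose second coefficient is well defined modulo Reeb derivatives~\cite{CdV}. A parallel transport along Reeb orbits appears in the study of spiraling geodesics~\cite{CHT2}. To our knowledge, the formula for $F_k$ in the presence of torsion is new. As in~\cite{AR,Riv}, we correct observables instead of conjugating the operator. We do so directly on differential operators, which avoids the third order term of the Weyl calculus that limits~\cite{Riv} to $\delta_h\gg h$.

\subsection{Organization of the article}
Section~\ref{s:prelim} sets up the geometry and an elementary calculus for functions of $V$. Section~\ref{s:normalform} contains the main computation, which is uniform over all subelliptic scales. We deduce the invariance properties in Section~\ref{s:invariance} and prove the main Theorems in Section~\ref{s:end}. Appendix~\ref{a:sharp} deals with optimality.

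\section{Semiclassical preliminaries}\label{s:prelim}

We write
$$L:=-\DsR,\quad N:=-iV,\quad\eps:=\delta_h^2h^{-2},\quad H:=L+\eps W,\quad\lambda:=E_hh^{-2}.$$
Thus $H\psi_h=\lambda\psi_h$, $\eps=o(h^{-2})$ and, for every operator $B$ on $\cC^\infty(\cM)$,
\begin{equation}\label{e:virial}
\langle[H,B]\psi_h,\psi_h\rangle=0.
\end{equation}
Derivatives of functions are written with parentheses, as in $V(a)$, and juxtaposition means composition. We fix $\chi\in\cC_c^\infty((-2,2),[0,1])$ equal to $1$ on $[-1,1]$.

\subsection{The frame bundle}\label{ss:frame}

Let $\cP\to\cM$ be the unit circle bundle of $D$, and let $S$ generate the rotations of its fibers. In a local direct orthonormal frame, write
$$[e_1,e_2]=-V+c_1e_1+c_2e_2,\qquad[V,e_i]=m_{i1}e_1+m_{i2}e_2.$$
Here $m_{11}+m_{22}=0$, as $V$ preserves $d\alpha$. In the corresponding trivialization of $\cP$, the Tanaka--Webster connection~\cite{Web} has horizontal lifts $e_i+c_iS$ and $V+rS$, with $r=(m_{21}-m_{12})/2$. We keep the notation $V$ and $N$ for the lifts. Let $X_1$ be the horizontal lift of the tautological unit vector, and set
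$$X_2:=[S,X_1],\qquad Z:=X_1-iX_2,\qquad\sigma:=-iS.$$
With $\kappa=e_1(c_2)-e_2(c_1)-c_1^2-c_2^2+r$, a direct computation gives
\begin{equation}\label{e:structure}
\begin{gathered}
{}[\sigma,Z]=Z,\qquad[\sigma,N]=0,\qquad[Z,\Zb]=2\widetilde N,\quad\text{where }\widetilde N:=N-\kappa\sigma,\\
[N,Z]=\tau\Zb\mod\sigma,\qquad[N,\Zb]=-\bar\tau Z\mod\sigma.
\end{gathered}
\end{equation}
The second line defines $\tau$. A function $c$ on $\cP$ has \emph{weight} $j$ if $\sigma(c)=jc$. Functions on $\cM$ are those of weight $0$, and $\tau$ has weight $2$. The fields $X_1,X_2,V,S$ preserve the product of $\mu_L$ with the normalized measure on the fibers. Hence $Z^*=-\Zb$, and $L$ extends to $\cP$ as $-\frac12(Z\Zb+\Zb Z)$. On $\cC^\infty(\cM)$, we have
\begin{equation}\label{e:ZZ}
Z\Zb=N-L,\qquad\Zb Z=-N-L.
\end{equation}
On $\cP$, for any function $c$, we have
\begin{equation}\label{e:LZ}
\begin{gathered}
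{}[L,Z]=\widetilde NZ+Z\widetilde N,\qquad[L,\Zb]=-\widetilde N\Zb-\Zb\widetilde N,\\
[L,c]=-Z(c)\Zb-\Zb(c)Z+L(c).
\end{gathered}
\end{equation}
On functions of weight $-j$, define
$$H_j:=-Z\Zb+(2j+1)N+U_j,\qquad U_j:=\eps W+j(j+1)\kappa.$$
Then $H_0=H$, and~\eqref{e:structure} yields the ladder identity
\begin{equation}\label{e:ladder}
\Zb H_j=H_{j+1}\Zb+(2j+1)[\Zb,N]+\Zb(U_j).
\end{equation}

\begin{lemma}\label{l:holonomy}
There is a function $\beta$ of weight $2$, with $|\beta|<1$, such that $Z_0:=Z+\beta\Zb$ satisfies $[N,Z_0]=-\bar\tau\beta Z_0$ modulo $\sigma$. The function $\vartheta:=-\widehat{\bar\tau\beta}$ is real, and $\varphi_V^{2\pi}$ acts on $\cP$ as the rotation of angle $2\pi\vartheta$.
\end{lemma}

\begin{proof}
Average $g$ along the Reeb flow. The resulting metric has two isotropic lines in $D\otimes\mathbb C$, and exactly one of them is spanned by a vector $Z+\beta\Zb$ with $|\beta|<1$. This line is invariant, so $[N,Z_0]$ is a multiple of $Z_0$ modulo $\sigma$. The factor is read on the $Z$-component. Integrating, $(\varphi_V^{2\pi})^*Z_0=e^{2i\pi\vartheta}Z_0$ modulo $\sigma$. On the other hand, $\varphi_V^{2\pi}$ rotates each fiber by some angle $\theta$. Since $[S,Z_0]=iZ_0$, it pulls $Z_0$ back to $e^{i\theta}Z_0$ modulo $\sigma$.
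\end{proof}

\subsection{Contact vector fields}

For $a\in\cC^\infty(\cM,\IR)$, the field $Y_a:=aV+\Omega_a$ satisfies $\mathcal L_{Y_a}\alpha=V(a)\alpha$. If $V(a)=0$, it therefore commutes with $V$. The second identity below is a case of the known formula for the variation of the Webster curvature, see~\cite{ChL}.

\begin{lemma}\label{l:contact}
Let $Y=Y_a$ with $V(a)=0$. There is a function $u$ of weight $2$ such that, with $w_Y:=\bar\tau u+\tau\bar u$, one has on $\cM$
$$[L,Y]=\Zb u\Zb+Z\bar uZ,\qquad\operatorname{Re}\Zb^2(u)=w_Y-Y(\kappa),\qquad\widehat{w_Y}=Y(\vartheta).$$
For $Y=V$, one has $u=i\tau$ and $w_V=0$.
\end{lemma}

\begin{proof}
Lift $Y$ to an $S$-invariant field on $\cP$. As $Y$ preserves $D$ and its area form, the $Z$-component of $[Y,Z]$ is purely imaginary. We cancel it by adding a real multiple of $S$ to the lift. Then, for some $v$ and some real $w$,
$$[Y,Z]=u\Zb+v\sigma,\qquad[Y,\Zb]=\bar uZ-\bar v\sigma,\qquad[Y,N]=w\sigma.$$
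The Jacobi identity for $(Y,Z,\Zb)$ reads
$$2(w-Y(\kappa))\sigma=-(\Zb(u)+v)\Zb+(Z(\bar u)+\bar v)Z-(\Zb(v)+Z(\bar v))\sigma.$$
Hence $v=-\Zb(u)$ and $\operatorname{Re}\Zb^2(u)=w-Y(\kappa)$. The $Z$-component of the Jacobi identity for $(Y,N,Z)$ is $\tau\bar u=w-\bar\tau u$, so $w=w_Y$. On functions of weight $0$,
$$[L,Y]=[Y,Z\Zb]=u\Zb^2-v\Zb+Z\bar uZ=\Zb u\Zb+Z\bar uZ.$$
Finally, $[V,Y]=-wS$ gives $(\varphi_V^{2\pi})^*Y=Y-2\pi\widehat wS$, whereas Lemma~\ref{l:holonomy} gives $(\varphi_V^{2\pi})^*Y=Y-2\pi Y(\vartheta)S$.
\end{proof}

Taking $Y=V$ in this proof, we see that $\tau=0$ implies $[N,Z]=0$ and $V(\kappa)=0$.

\subsection{Functions of the Reeb field}

A \emph{word} of length $m$ is an operator $cZ_1\cdots Z_m$ on $\cC^\infty(\cM)$, where $Z_i\in\{Z,\Zb\}$ and $c$ has weight $-q$. Here $q$, the \emph{charge}, is the number of letters $Z$ minus the number of letters $\Zb$. Let $\cD^m$ be the span of the words of length at most $m$. Equivalently, it is spanned by the products of functions and at most $m$ sections of $D$. Let $\cN^m$ be the span of $\cD^{m-1}$ and of the words of length $m$ with nonzero charge. By~\eqref{e:ZZ}, $L$ and $N$ are sums of words of length $2$ and charge $0$. Moreover, $[N,\cD^m]\subset\cD^m$ and $[W,\cD^m]\subset\cD^{m-1}$.

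For a function $\phi$ of given weight, set
$$\|\phi\|_m^2:=\sum_{j\le m}\ \sum_{Z_1,\dots,Z_j}\|h^jZ_1\cdots Z_j\phi\|_{L^2}^2.$$
The Rothschild--Stein estimate~\cite[Th.~16]{RS} gives $\|\phi\|_{m+2}\le C_m(\|h^2L\phi\|_m+\|\phi\|_m)$ on $\cM$. Thus $\psi_h$ is bounded in each of these norms. We write $T=\cO(A)$ if there is $d$ such that $\|T\phi\|_m\le C_mA\|\phi\|_{m+d}$ for all $m$, uniformly in the parameters. Such bounds multiply under composition, and they imply $\|T\psi_h\|_m=O(A)$. Elements of $\cD^m$ are $\cO(h^{-m})$.

\begin{lemma}\label{l:calculus}
Let $f\in\cC_c^\infty(\IR)$, $P\in\cD^m$ and $J\ge1$. Then $f(N)=\cO(\sup|f|)$ and
$$f(N)P=\sum_{j<J}\frac1{j!}\ad_N^j(P)f^{(j)}(N)+\cO\big(h^{-m}\sup|f^{(J)}|\big).$$
\end{lemma}

\begin{proof}
The periodic group $e^{itN}$ is uniformly bounded for $\|\cdot\|_m$. Averaging gives an equivalent Hilbert norm for which it is unitary, whence the first claim. Expand $e^{itN}Pe^{-itN}=\sum_{p\in\IZ}e^{ipt}P_p$. Since $\ad_N$ preserves $\cD^m$, one has $P_p=\cO(h^{-m}(1+|p|)^{-l})$ for every $l$. Now $f(N)P_p=P_pf(N+p)$, and Taylor's formula concludes.
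\end{proof}

\subsection{Microlocalization at infinity}\label{ss:measure}

Let $g^*$ and $p_V$ be the principal symbols of $L$ and $N$. After extraction, $\psi_h$ has a semiclassical measure $\varpi$ on $T^*\cM$. It is carried by $\{g^*=E_0\}$ and invariant by the Hamiltonian flow of $g^*$~\cite[Ch.~5]{Zwo}. By definition, $\ncomp$ is its projection on $\cM$. For fixed $R$, the functions $\chi(hN/R)\psi_h$ are bounded in the semiclassical Sobolev space $H_h^1$, so they lose no mass at infinity and $\langle b\chi(hN/R)\psi_h,\psi_h\rangle\to\int b\chi(p_V/R)\,d\varpi$. A diagonal argument gives $R_h\to\infty$, with $hR_h\to0$, such that
\begin{equation}\label{e:comp}
\forall b\in\cC^0(\cM),\quad\langle b\chi(hN/R_h)\psi_h,\psi_h\rangle\to\int_\cM b\,d\ncomp.
\end{equation}

We call a family $f=f_h$ \emph{admissible} if it is supported in $\{R_hh^{-1}\le|n|\le Ch^{-2}\}$ and if $|n^jf^{(j)}(n)|\le C_j$ for all $j$. In that case, Lemma~\ref{l:calculus} and~\eqref{e:eigen} give
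\begin{equation}\label{e:energy}
\forall m,\quad\|(h^2L-E_0)f(N)\psi_h\|_m\to0.
\end{equation}
We record the frequency through the two variables
$$x_h(n):=\frac{h^2n}{E_0},\qquad s_h(n):=\frac1{1+4\eps x_h(n)^2}.$$
Since $n\partial_ns_h=-2s_h(1-s_h)$, each $\Phi\in\cC_c^\infty(\IR\times[0,1])$ defines an admissible family
$$\Phi_h(n):=(1-\chi(hn/R_h))\,\Phi(x_h(n),s_h(n)).$$
Let $\Pi_n$ be the orthogonal projector on $\ker(N-n)$. The measures
$$\sum_{n\in\IZ}(1-\chi(hn/R_h))\,|\Pi_n\psi_h|^2d\mu_L\otimes\delta_{(x_h(n),s_h(n))}$$
on $\cM\times\IR\times[0,1]$ are nonnegative and $V$-invariant. They are tight, as $h^2N\psi_h$ is bounded. After extraction, they converge to a $V$-invariant measure $\mu_\infty$.

\section{Normal form procedure}\label{s:normalform}

In this section, we work at a single scale $h^{-1}\le\Lambda\le Ch^{-2}$, and all estimates are uniform in $h$ and $\Lambda$. We set
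$$\rho:=(h\Lambda)^{-1},\qquad\gamma:=\eps+h^{-2}\rho^2.$$
Note that $h\le C\rho$ and $\Lambda^{-1}\le C\rho^2$. Let $\cS^j$ be the class of functions $\Lambda^jf_0(\cdot/\Lambda)$ with $f_0$ in a bounded subset of $\cC_c^\infty(\IR\setminus\{0\})$. A dyadic partition of unity splits an admissible family into elements of $\cS^0$, and the scales that occur satisfy
\begin{equation}\label{e:sum}
\sum_\Lambda\rho=O(R_h^{-1})\to0.
\end{equation}
Relative errors of size $\rho$ can therefore be summed over all scales.

A \emph{corrector} is a finite sum $G$ of operators $Pf_1(N)$ with $P\in\cD^{j+1}$, $f_1\in\cS^{-j}$ and $1\le j\le3$. Each corrector below is built from a given function $f$, and its functions $f_1$ are supported in $\supp f$. By Lemma~\ref{l:calculus},
\begin{equation}\label{e:corrector}
G=\cO(\Lambda\rho^2),\qquad[W,G]=\cO(\rho).
\end{equation}
We write $T\sim T'$ if $T-T'=[L,G]+\cO(h^{-2}\rho^3)$ for some corrector $G$.

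Let $P=cZ_1\cdots Z_m$ be a word of charge $q$ with $2\le m\le4$, and let $f\in\cS^{2-m}$. Set $P^\sharp:=(Z(c)\Zb+\Zb(c)Z)Z_1\cdots Z_m$. By~\eqref{e:LZ}, $[L,P]=2qPN-P^\sharp$ modulo $\cD^m$. Thus
$$[L,PN^{-1}f(N)]=2qPf(N)-P^\sharp N^{-1}f(N)+\cO(h^{-2}\rho^m),$$
where the term involving $P^\sharp$ is $\cO(h^{-2}\rho^{m-1})$. This gives three rules.
\begin{itemize}
\item[(R1)] If $P\in\cN^2$ and $f\in\cS^0$, then $Pf(N)=[L,G]+\cO(h^{-2}\rho)$ for a corrector $G$.
\item[(R2)] If $P$ is a word of length $3$ and $f\in\cS^{-1}$, then $Pf(N)\sim\frac1{2q}P^\sharp N^{-1}f(N)$.
\item[(R3)] If $P\in\cN^4$ and $f\in\cS^{-2}$, then $Pf(N)\sim0$. The same holds if $P\in\cN^2$ and $f\in\cS^{-1}$, since $PN\in\cN^4$.
\end{itemize}

For $Y$ as in Lemma~\ref{l:contact}, we define
$$\cK_Y:=\eps Y(W)+\tfrac14Y(\kappa)\left(L^2N^{-2}-1\right)-\tfrac12w_YL^2N^{-2}.$$
For $f\in\cS^0$, one has $\cK_Yf(N)=\cO(\gamma)$. The next Lemma is our main computation.

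\begin{lemma}\label{l:main}
Let $Y=Y_a$ with $V(a)=0$, and let $f\in\cS^0$. There is a corrector $G$ such that
$$[H,Y]f(N)=[H,G]-\cK_Yf(N)-\tfrac14T_YN^{-1}f'(N)+\cO(\gamma\rho),$$
where $T_Y:=\bar\tau u(L+N)(L+3N)+\tau\bar u(L-N)(L-3N)$.
\end{lemma}

\begin{proof}
Set $Q:=\Zb u\Zb$, $u_1:=\Zb(u)$, $u_2:=\Zb^2(u)$ and $f_1(n):=f(n)/n$. The operator $Qf_1(N)$ is a corrector, so Lemma~\ref{l:calculus} gives
\begin{equation}\label{e:start}
0\sim[L,Q]f_1(N)+Q[L,N]f_1'(N).
\end{equation}
By~\eqref{e:LZ},
$$[L,Q]=-(\widetilde N\Zb+\Zb\widetilde N)u\Zb-\Zb u(\widetilde N\Zb+\Zb\widetilde N)+\Zb[L,u]\Zb.$$
Modulo $\cN^2$, we may replace $\widetilde N$ by $N$. We move $N$ to the right using~\eqref{e:structure}. It crosses the first letter once and the second letter three times, which produces the term $\bar\tau u(Z\Zb+3\Zb Z)=-\bar\tau u(4L+2N)$. Hence, modulo $\cN^2$,
$$[L,Q]=-4QN-\bar\tau u(4L+2N)-Z(u)\Zb^3-u_1\Zb Z\Zb-u_2Z\Zb.$$
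By (R2) and (R3), we have $Z(u)\Zb^3f_1(N)\sim0$ and
$$u_1\Zb Z\Zb f_1(N)\sim-\tfrac12u_2(Z\Zb)^2N^{-2}f(N).$$
As $Z\Zb=N-L$ and $[L,N]\in\cD^2$, we obtain
$$[L,Q]f_1(N)\sim-4Qf(N)+\left(-\bar\tau u(4L+2N)N+\tfrac12u_2(L^2-N^2)\right)N^{-2}f(N).$$
Next, Lemma~\ref{l:contact} applied to $V$ gives
\begin{equation}\label{e:LN}
[L,N]=\Zb\tau\Zb-Z\bar\tau Z\in\cN^2.
\end{equation}
Thus, modulo $\cN^4$,
$$Q[L,N]=-\bar\tau u\Zb^2Z^2=-\bar\tau u(L+N)(L+3N).$$
Since $f_1'=f'/n-f/n^2$, relation~\eqref{e:start} becomes
\begin{multline*}
4Qf(N)\sim\left(\bar\tau u(L^2+N^2)+\tfrac12u_2(L^2-N^2)\right)N^{-2}f(N)\\
-\bar\tau u(L+N)(L+3N)N^{-1}f'(N).
\end{multline*}
Complex conjugation fixes $L$ and changes $N$ into $-N$. Conjugating this relation, written for $\bar f(-\,\cdot)$, we get
\begin{multline*}
4Z\bar uZf(N)\sim\left(\tau\bar u(L^2+N^2)+\tfrac12\bar u_2(L^2-N^2)\right)N^{-2}f(N)\\
-\tau\bar u(L-N)(L-3N)N^{-1}f'(N).
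\end{multline*}
We add the two relations and use $\operatorname{Re}u_2=w_Y-Y(\kappa)$:
$$4[L,Y]f(N)\sim\left(2w_YL^2-Y(\kappa)(L^2-N^2)\right)N^{-2}f(N)-T_YN^{-1}f'(N).$$
The Lemma follows from $[W,Y]=-Y(W)$ and~\eqref{e:corrector}.
\end{proof}

When $\tau\neq0$, the cutoff $f(N)$ does not commute with $L$ and has to be corrected too.

\begin{lemma}\label{l:cutoff}
For $f\in\cS^0$, there is a corrector $G$ such that the operator $B_f:=f(N)-\Lambda^{-1}G=f(N)+\cO(\rho^2)$ satisfies
$$[H,B_f]=i\cK_Vf'(N)+\cO(\gamma\rho\Lambda^{-1}).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{l:calculus},
$$\Lambda[H,f(N)]=-i[H,V]\Lambda f'(N)-\tfrac12\ad_N^2(L)\Lambda f''(N)+\cO(\gamma\rho).$$
Apply Lemma~\ref{l:main} to $V$ and $\Lambda f'\in\cS^0$, noting that $T_V=8i|\tau|^2LN$ modulo $\cD^3$. Up to $[H,G]+\cO(\gamma\rho)$, the first term equals $i\cK_V\Lambda f'(N)-2|\tau|^2L\Lambda f''(N)$. By~\eqref{e:LN} and~\eqref{e:structure}, $\ad_N^2(L)=-4|\tau|^2L$ modulo $\cN^2$. The terms in $|\tau|^2L$ cancel, and (R3) with~\eqref{e:corrector} removes the part in $\cN^2$.
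\end{proof}

\section{Invariance of the measure at infinity}\label{s:invariance}

For any real $b\in\cC^\infty(\cM)$, we have $Y_b=ibN+\Omega_b$ with $\Omega_b=\cO(\Lambda\rho)$, and also $Y_b=\cO(h^{-2})$. Lemma~\ref{l:calculus} then gives, for $f\in\cS^0$,
\begin{equation}\label{e:WY}
[W,Y_bf(N)]=-Y_b(W)f(N)-bV(W)Nf'(N)+\cO(\rho).
\end{equation}

\subsection{Reeb flow and Landau levels}\label{ss:reeb}

We first adapt the results of~\cite{CHT,AR} to our cutoffs. The use of ladder operators for the last point comes from~\cite{AR}.

\begin{lemma}\label{l:reeb}
Let $b\in\cC^\infty(\cM,\IR)$ and $\Phi\in\cC_c^\infty(\IR\times[0,1])$.
\begin{enumerate}
\item If $f$ is admissible, then $\langle V(b)f(N)\psi_h,\psi_h\rangle\to0$.
\item One has $\langle b\,\Phi_h(N)\psi_h,\psi_h\rangle\to\int b\,\Phi\,d\mu_\infty$.
\item For $\mu_\infty$-almost every point, $x=0$ or $x=\pm\frac1{2k+1}$ for some integer $k\ge0$.
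\end{enumerate}
\end{lemma}

\begin{proof}
The field $Y_b$ preserves $D$ and dilates its area form at the rate $V(b)$. So the $Z$-component of $[Y_b,Z]$ has real part $-V(b)/2$, and $[L,Y_b]=V(b)L$ modulo $\cN^2$. For $f\in\cS^0$, Lemma~\ref{l:calculus} gives
$$Y_b[L,f(N)]=ib[L,N]Nf'(N)+\cO(h^{-2}\rho).$$
By~\eqref{e:LN}, (R1), \eqref{e:corrector} and~\eqref{e:WY}, there is a corrector $G$ with
$$h^2[H,Y_bf(N)-G]=V(b)h^2Lf(N)-\delta_h^2\big(Y_b(W)f(N)+bV(W)Nf'(N)\big)+\cO(\rho).$$
We apply~\eqref{e:virial} and sum over the dyadic pieces of an admissible $f$. Point (1) follows from~\eqref{e:sum}, \eqref{e:energy} and $\delta_h\to0$.

Point (2) holds by definition of $\mu_\infty$ if $V(b)=0$. The general case follows from (1), because $b-\widehat b$ is a Reeb derivative.

By~\eqref{e:structure}, $(-1)^jZ^j\Zb^j=\prod_{l=0}^{j-1}(L-(2l+1)N)$ modulo $\cD^{2j-1}$. With~\eqref{e:energy}, this gives
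$$0\le\lim_{h\to0}\|(h\Zb)^j\Phi_h(N)\psi_h\|_{L^2}^2=E_0^j\int|\Phi|^2\prod_{l=0}^{j-1}(1-(2l+1)x)\,d\mu_\infty.$$
If $x_0>0$ is not the inverse of an odd integer, one of these products is negative near $x_0$. Hence $\mu_\infty$ vanishes near $\{x=x_0\}$. For $x_0<0$, exchange $Z$ and $\Zb$.
\end{proof}

We define $\nbar_\infty$ and $\nu_{k,\infty}^\pm$ as the projections on $\cM$ of the restrictions of $\mu_\infty$ to $\{x=0\}$ and $\{x=\pm\frac1{2k+1}\}$. Then~\eqref{e:decomposition} follows from~\eqref{e:comp} and Lemma~\ref{l:reeb}.

\begin{remark}
On $SM$, these are the measures of~\cite{Riv}. There, $\nu_{k,\infty}^\pm$ is obtained from the same cutoff in $h^2N$, multiplied by two further cutoffs. On the support of the first one, these differ from $1$ only where the equation is elliptic, so they do not change the limit. The measure $\nbar_\infty$ is then determined by~\eqref{e:decomposition}.
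\end{remark}

\subsection{The general case}

Set
$$F_{x,s}:=(1-s)\widehat W+s\left((1-x^2)\widehat\kappa-2\vartheta\right).$$

\begin{prop}\label{p:general}
If $a\in\cC^\infty(\cM,\IR)$ satisfies $V(a)=0$ and $\Phi\in\cC_c^\infty(\IR\times[0,1])$, then
$$\int\Phi(x,s)\,Y_a(F_{x,s})\,d\mu_\infty=0.$$
\end{prop}

\begin{proof}
Let $Y=Y_a$ and first take $f\in\cS^0$. Choose $\theta\in\cS^0$ equal to $1$ near $\supp f$. Let $G$ be the corrector given by Lemma~\ref{l:main} for $Y$ and $\theta$, and set
$$A:=Y\theta(N)-G=iaN\theta(N)+\cO(\Lambda\rho).$$
Then
$$[H,A]=-\cK_Y\theta(N)-\tfrac14T_YN^{-1}\theta'(N)+Y[H,\theta(N)]+\cO(\gamma\rho).$$
By Lemma~\ref{l:calculus} with $J$ large, the second and third terms become $\cO(h^\infty)$ when composed on the right with $B_f$. Together with Lemma~\ref{l:cutoff}, this gives
$$[H,AB_f]=[H,A]B_f+A[H,B_f]=-\cK_Yf(N)-a\cK_VNf'(N)+\cO(\gamma\rho).$$
Hence, by~\eqref{e:virial},
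\begin{equation}\label{e:key}
\left\langle\big(\cK_Yf(N)+a\cK_VNf'(N)\big)\psi_h,\psi_h\right\rangle=O(\gamma\rho).
\end{equation}

Now take
$$f:=\frac{\Phi_h}{\eps+(2x_h)^{-2}}=4x_h^2s_h\Phi_h.$$
Its dyadic piece at scale $\Lambda$ lies in $\gamma^{-1}\cS^0$. By linearity and~\eqref{e:sum}, the left-hand side of~\eqref{e:key} tends to $0$ for this $f$. We have $L^2N^{-2}=(h^2L/E_0)^2x_h(N)^{-2}$, and the families $f$, $\eps f$, $x_h^{-2}f$, $nf'$, $\eps nf'$ and $x_h^{-2}nf'$ are admissible. By~\eqref{e:energy}, we may thus replace $L^2N^{-2}$ by $x_h(N)^{-2}$.

The coefficients of $a\cK_V$ are $aV(W)=V(aW)$ and $aV(\kappa)=V(a\kappa)$. So its contribution tends to $0$ by Lemma~\ref{l:reeb}(1). Since $\eps f=(1-s_h)\Phi_h$, what remains converges to
$$\int\Phi\left((1-s)Y(W)+s(1-x^2)Y(\kappa)-2sw_Y\right)d\mu_\infty,$$
which is therefore zero. As $\mu_\infty$ is $V$-invariant, we can average the integrand along the Reeb flow. We conclude with $[Y,V]=0$ on $\cM$ and $\widehat{w_Y}=Y(\vartheta)$.
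\end{proof}

\subsection{The case of constant curvature}

The error in~\eqref{e:key} hides the potential when $\eps$ is very small. In constant curvature, we can use an observable that commutes \emph{exactly} with $L$.

\begin{prop}\label{p:constant}
Suppose that $\tau=0$, that $\kappa$ is constant and that $\delta_h>0$. For $a$ and $\Phi$ as in Proposition~\ref{p:general}, one has $\int\Phi\,Y_a(\widehat W)\,d\mu_\infty=0$.
\end{prop}

\begin{proof}
Here $L$ and $N$ commute. Fix $\eta>0$ with $2|\kappa|\eta\le1$.

\emph{Step 1: the joint spectrum.} We recall the classical computation of Landau levels. Let $\phi\ne0$ satisfy $L\phi=\ell\phi$ and $N\phi=n\phi$, with $n>0$ and $\ell\le\eta n^2$. Set $\ell_j:=(2j+1)n+\kappa j(j+1)$. Identity~\eqref{e:ladder} with $W=0$ gives
$$\|\Zb^{j+1}\phi\|_{L^2}^2=(\ell-\ell_j)\|\Zb^j\phi\|_{L^2}^2.$$
In particular $\ell\ge n$. For $j=\lfloor\ell/n\rfloor$, we have $|\kappa|(j+1)\le n$, so $\ell_j\ge(j+1)n>\ell$ and $\Zb^j\phi=0$. Hence $\ell=\ell_k$ for some $k<j$. Solving for $k$, and conjugating when $n<0$, we find
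\begin{equation}\label{e:action}
\iota(\ell,n):=\frac{\ell+\kappa/4}{|n|+\sqrt{n^2+\kappa(\ell+\kappa/4)}}=k+\frac12.
\end{equation}

\emph{Step 2: averaging.} Let $\Psi^m$ denote the classical pseudodifferential operators of order $m$, with no semiclassical parameter. Recall the following result~\cite{Str}, \cite[Ch.~XII]{Tay}. If $A_1,A_2\in\Psi^1$ are selfadjoint and commute, if $A_1^2+A_2^2$ is elliptic and if $p$ is a classical symbol of order $m$ on $\IR^2$, then $p(A_1,A_2)\in\Psi^m$. Its principal symbol is the leading part of $p$ evaluated on those of $A_1,A_2$. Applied to $(1+L+N^2)^{1/2}$ and $N$, this shows that
$$\Xi:=\chi\left(\frac{4L}{\eta N^2}\right)\in\Psi^0,\qquad I:=\chi\left(\frac{2L}{\eta N^2}\right)\iota(L,N)\in\Psi^1,$$
where both operators are set to $0$ on $\ker N$. With $Y=Y_a$, define
$$B:=\frac1{2\pi}\int_0^{2\pi}e^{itI}\,\Xi\,Y\,\Xi\,e^{-itI}\,dt.$$
This operator commutes with $N$, as $Y$ does. By~\eqref{e:action}, it is the part of $\Xi Y\Xi$ that preserves $k$. Since $\ell$ is determined by $(k,n)$, we have $[L,B]=0$.

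\emph{Step 3: the symbol of $B$.} By Egorov's Theorem~\cite{Tay}, $B\in\Psi^1$, and its principal symbol is the average of that of $\Xi Y\Xi$ along the Hamiltonian flow of the principal symbol $\iota_0$ of $I$. The function $\iota_0$ depends only on $g^*$ and $p_V$, so its flow preserves both. Let $y$ be the symbol of $-iY$. Then $\{p_V,y\}=0$, and $\{g^*,y\}=O(g^*)$ by Lemma~\ref{l:contact}. Hence $\{\iota_0,y\}=O(g^*/|p_V|)$ near the cone $\Sigma:=\{g^*=0\}$, where the symbol of $\Xi$ is $1$. It follows that the principal symbol of $B':=B-Y$ vanishes to second order on $\Sigma$. Consequently, that of $[W,B']\in\Psi^0$ vanishes on $\Sigma$.

Fix finitely many sections $e_i$ that span $D$ at each point. By Hadamard's Lemma,
$$B'=B_0+\sum_{i\geq1}B_ie_i,\qquad[W,B']=C_0+\sum_{i\geq1}C_ie_i,$$
with $B_i\in\Psi^0$ and $C_i\in\Psi^{-1}$.

\emph{Step 4: conclusion.} Let $f=\Phi_h$. Lemma~\ref{l:calculus} gives $[W,f(N)]=\cO(h/R_h)$ and $[e_i,f(N)]=\cO(1/R_h)$. As $C_iN$ is bounded on $L^2$, we also have $\|C_if(N)\|_{L^2\to L^2}=O(h/R_h)$. Therefore
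$$\|[W,B'f(N)]\psi_h\|_{L^2}\le\|[W,B']f(N)\psi_h\|_{L^2}+\|B'[W,f(N)]\psi_h\|_{L^2}=O(R_h^{-1}).$$
Now $[H,Bf(N)]=\eps[W,Bf(N)]$ exactly, and $\eps>0$. So~\eqref{e:virial} gives
$$\langle[W,Yf(N)]\psi_h,\psi_h\rangle\to0.$$
Summing~\eqref{e:WY} over the dyadic pieces of $f$, we get
$$\left\langle\big(Y(W)f(N)+V(aW)Nf'(N)\big)\psi_h,\psi_h\right\rangle\to0.$$
Lemma~\ref{l:reeb} and the $V$-invariance of $\mu_\infty$ end the proof.
\end{proof}

\section{Proof of the main Theorems}\label{s:end}

\subsection{Invariance}

Let $F$ be $V$-invariant and let $a\in\cC^\infty(\cM,\IR)$ be arbitrary. The Reeb average of $\Omega_F(a)$ is $\Omega_F(\widehat a)=-Y_{\widehat a}(F)$. Disintegrate $\mu_\infty$ with respect to $(x,s)$, and apply Proposition~\ref{p:general} to $\widehat a$ for $a$ in a countable set of smooth functions that is dense in $\cC^1(\cM)$. We find that almost every conditional measure is invariant by $V$ and by $\Omega_{F_{x,s}}$.

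If $\eps_0=+\infty$, the definition of $s_h$ shows that $\mu_\infty$ is carried by $\{xs=0\}$, and $F_{x,0}=\widehat W$. If $\eps_0<+\infty$, it is carried by $\{s=(1+4\eps_0x^2)^{-1}\}$. On that set, $F_{x,s}=4x^2sF_k$ when $x=\pm\frac1{2k+1}$, and $s=1$ when $x=0$. Finally, $F_{0,s}=\overline F_s$. This proves Theorem~\ref{t:general}. Theorem~\ref{t:constant} follows in the same way from Proposition~\ref{p:constant}.

For Corollary~\ref{c:orbit}, note that a finite measure invariant by a flow gives no mass to a closed set that each trajectory visits only at a discrete set of times. This follows from Fubini's Theorem. The trajectories of $g^*$ in $\{g^*=E_0\}$ project to curves that are tangent to $D$ and have nonzero speed, while $\Gamma$ is transverse to $D$. Hence $\ncomp(\Gamma)=0$. If $d\widehat W\ne0$ on $\Gamma$, the same argument applies to the flow of $\Omega_{\widehat W}$ and gives $(\nu-\ncomp)(\Gamma)=0$.

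\subsection{A transport equation}

Fix $k\ge0$ and set $\omega:=E_0/(2k+1)$. A family $\zeta=\zeta_h$ of functions of fixed weight on $\cP$ is \emph{tame} if it is bounded in every norm $\|\cdot\|_m$ and $(h^2N-\omega)\zeta\to0$ in $L^2$. It has \emph{level} $l$ if, in addition, $(h^2Z\Zb+2l\omega)\zeta\to0$ in $L^2$. Integration by parts shows that these limits then hold in every norm. By~\eqref{e:structure}, multiplication by a smooth function of given weight preserves the level, $hZ$ raises it by one and $h\Zb$ lowers it by one. At level $0$, one has $h\Zb\zeta\to0$.

We use Section~\ref{s:normalform} with $\Lambda=h^{-2}$, so that $\rho=h$ and $\gamma=1+\eps$. Let $f(n)=f_0(h^2n)$, where $f_0$ equals $1$ near $\omega$ and has compact support in $\{E:|E-\omega|<\omega/(2k+3)\}$. Set
$$\phi_j:=(h\Zb)^jB_f\psi_h.$$
By Lemma~\ref{l:reeb}, \eqref{e:ZZ} and~\eqref{e:energy}, $\phi_0$ has level $k$ and $|\phi_0|^2d\mu_L\to\nu_{k,\infty}^+$. Hence $\phi_j$ has level $k-j$, and $k$ integrations by parts give
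\begin{equation}\label{e:phik}
|\phi_k|^2d\mu_L\to k!\,(2\omega)^k\,\nu_{k,\infty}^+.
\end{equation}

\begin{lemma}\label{l:transport}
For any value of $\eps_0$, one has
$$\big((2k+1)N+U_k-\lambda\big)\phi_k=-\frac{2k+1}{4\omega}\,\bar\tau\,h^2Z^2\phi_k+o_{L^2}(\gamma).$$
\end{lemma}

\begin{proof}
Lemma~\ref{l:cutoff} gives $(H-\lambda)\phi_0=O(\gamma h^2)$ in every norm. By~\eqref{e:ladder} and induction, $(H_j-\lambda)\phi_j=r_j+O(\gamma h)$, where
$$r_0:=0,\qquad r_{j+1}:=h\Zb r_j-(2j+1)\bar\tau hZ\phi_j.$$
The family $r_j$ has level $k-j+2$. In particular, $h^2(H_{k+1}-\lambda)r_{k+1}=4\omega r_{k+1}+o(1)$. Thus
\begin{equation}\label{e:zeta}
h^2(H_{k+1}-\lambda)\zeta=o(\gamma),\quad\text{where }\zeta:=h^{-2}\phi_{k+1}-\frac{r_{k+1}}{4\omega}.
\end{equation}

Choose finitely many functions $c_i$ of weight $k+1$ with $\sum|c_i|^2=1$. Each $c_i\zeta$ is a function on $\cM$. Up to powers of $h$, it is a finite sum of terms $Pf_1(N)\psi_h$, with $P$ in some $\cD^m$ and $\supp f_1\subset\supp f$. Applying Lemma~\ref{l:calculus} to these terms, we get
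$$\|(h^2N-\omega)\zeta\|_{L^2}\le\left(\frac{\omega}{2k+3}+O(h^2)\right)\|\zeta\|_{L^2}+O(h^\infty).$$
Consequently,
$$\langle h^2(H_{k+1}-\lambda)\zeta,\zeta\rangle\ge\|h\Zb\zeta\|_{L^2}^2+(\omega-o(1))\|\zeta\|_{L^2}^2-O(h^\infty).$$
By~\eqref{e:zeta}, $\zeta$ and $h\Zb\zeta$ are $o_{L^2}(\gamma)$. So is $hZ\zeta$, thanks to the identity
\begin{equation}\label{e:norms}
\|hZ\zeta\|_{L^2}^2=\|h\Zb\zeta\|_{L^2}^2+2\langle h^2\widetilde N\zeta,\zeta\rangle.
\end{equation}

The left-hand side in the Lemma is $(H_k-\lambda)\phi_k+h^{-1}Z\phi_{k+1}$. It therefore equals
$$r_k+\frac{hZr_{k+1}}{4\omega}+o_{L^2}(\gamma)=r_k+\frac{h^2Z\Zb r_k}{4\omega}-\frac{2k+1}{4\omega}\bar\tau h^2Z^2\phi_k+o_{L^2}(\gamma).$$
As $r_k$ has level $2$, the sum of the first two terms tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:support}}

Now $\gamma$ is bounded. Let $Z_0$ and $\beta$ be as in Lemma~\ref{l:holonomy}. Since $\phi_k$ has level $0$,
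$$h^2Z^2\phi_k=h^2Z_0Z\phi_k-\beta h^2\Zb Z\phi_k=h^2Z_0Z\phi_k+2\omega\beta\phi_k+o(1).$$
Lemma~\ref{l:transport} thus provides a tame family $\zeta_1$ such that
$$(N+\Theta)\phi_k=hZ_0\zeta_1+o_{L^2}(1),\qquad\Theta:=\frac{U_k-\lambda}{2k+1}+\frac{\bar\tau\beta}2.$$
We integrate this equation with the group
$$\mathcal T_t\zeta:=e^{it(N+\Theta)}\zeta=\exp\left(i\int_0^t\Theta\circ\varphi_V^{t'}dt'\right)\zeta\circ\varphi_V^t.$$
The large real constant $\lambda$ only contributes a constant phase. So $\mathcal T_t$ is uniformly bounded for $t\in[0,2\pi]$ and preserves tameness. The flow preserves the line of $Z_0$ modulo $\sigma$, so $\mathcal T_thZ_0\zeta_1=hZ_0c_t\mathcal T_t\zeta_1+O(h)$ for some smooth functions $c_t$. Hence there is a tame family $\zeta_2$ with
$$(\mathcal T_{2\pi}-1)\phi_k=hZ_0\zeta_2+o_{L^2}(1).$$
As $\phi_k$ has weight $-k$, Lemma~\ref{l:holonomy} shows that the left-hand side is $b_h\phi_k$, where
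$$b_h:=e^{2i\pi(\widehat\Theta-k\vartheta)}-1=\exp\left(2i\pi\,\frac{F_k+(\eps-\eps_0)\widehat W-\lambda}{2k+1}\right)-1.$$

The functions $b_h$ are bounded in $\cC^1(\cM)$, so $h\Zb b_h\phi_k\to0$ in $L^2$. Pairing with $hZ\zeta_2$, we find
$$\|hZ\zeta_2\|_{L^2}^2+\langle\beta h\Zb\zeta_2,hZ\zeta_2\rangle\to0.$$
By~\eqref{e:norms}, $\|h\Zb\zeta_2\|_{L^2}\le\|hZ\zeta_2\|_{L^2}+o(1)$. Since $\sup|\beta|<1$, both norms tend to $0$, and so does $\|b_h\phi_k\|_{L^2}$.

Extract a subsequence along which $\lambda$ converges modulo $2k+1$, say to $\lambda_0$. By~\eqref{e:phik}, $F_k\in\lambda_0+(2k+1)\IZ$ on the support of $\nu_{k,\infty}^+$. Replacing $\psi_h$ by $\overline{\psi_h}$ exchanges $\nu_{k,\infty}^+$ and $\nu_{k,\infty}^-$ without changing $\lambda$. This ends the proof.

\appendix

\section{Optimality}\label{a:sharp}

In this appendix, we assume that $\tau=0$, that the circle action is free and that $V(W)=0$. Then $\cM$ is a circle bundle over an oriented surface of Gauss curvature $\kappa$. Any metric whose area is a multiple of $2\pi$ occurs in this way.

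\begin{prop}\label{p:sharp}
Let $E_0>0$, $k\ge0$ and $q_0\in\cM$, and let $\delta_h\to0$ with $\delta_h^2h^{-2}\to\eps_0$. There is a quantum limit with $\nu=\nu_{k,\infty}^+$ that is carried by $\{F_k=F_k(q_0)\}$ if $\eps_0<+\infty$, and by $\{W=W(q_0)\}$ if $\eps_0=+\infty$.
\end{prop}

\begin{proof}
Functions on $\cP$ with given weight and given eigenvalue for $N$ are sections of a line bundle over the surface, and $\Zb$ acts on them as a Cauchy--Riemann operator. Near the orbit $\Gamma$ of $q_0$, we can thus find nonvanishing functions $\xi_0$ and $\xi_1$, of weights $-k$ and $0$, with
$$\Zb\xi_0=\Zb\xi_1=0,\qquad N\xi_0=0,\qquad N\xi_1=\xi_1.$$
By~\eqref{e:ZZ}, $\DsR\log|\xi_1|=-1$. Multiplying $\xi_1$ by the exponential of a holomorphic polynomial, we arrange that $\log|\xi_1|=-d^2/4+O(d^3)$, where $d$ is the distance to $\Gamma$ in the quotient.

Let $n=\lfloor\omega h^{-2}\rfloor$, and let $\xi$ be $\xi_0\xi_1^n$, multiplied by a $V$-invariant cutoff near $\Gamma$ and normalized in $L^2$. Then $N\xi=n\xi$ and $\Zb\xi=O(h^\infty)$, and $\xi=O(h^\infty)$ away from $\Gamma$, with all derivatives. Moving the letters $\Zb$ to the right in each word shows by induction that $\xi$ is bounded in every norm. So it has level $0$, and $\Psi:=(hZ)^k\xi$ satisfies $\|\Psi\|_{L^2}^2\to k!(2\omega)^k$. Set $\lambda':=(2k+1)n+U_k(q_0)$ and $\gamma=1+\eps$. The adjoint of~\eqref{e:ladder} gives
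$$(H-\lambda')\Psi=(U_k-U_k(q_0))\Psi+O(\gamma h)=o_{L^2}(\gamma).$$

Hence $H$ has a normalized eigenfunction $\psi_h\in\ker(N-n)$ with eigenvalue $\lambda'+o(\gamma)$. It solves~\eqref{e:eigen}, and its quantum limits satisfy $\nu=\nu_{k,\infty}^+$. Here one can take $B_f=f(N)$, and Lemma~\ref{l:transport} reads $(U_k-U_k(q_0))\phi_k=o_{L^2}(\gamma)$. We divide by $\gamma$ and use~\eqref{e:phik}.
\end{proof}

This has two consequences in variable curvature.

\emph{The condition $\delta_h\gg h$ is necessary in Theorem~\ref{t:general}(1).} Let $0<\eps_0<+\infty$. Choose an orbit $\Gamma$ on which $d\kappa\ne0$, and choose $W$ so that $F_1=\eps_0W+2\kappa$ attains its maximum only on $\Gamma$. Then $dW\ne0$ on $\Gamma$. For $\eps_0=0$, choose instead a metric such that $\kappa$ attains its maximum on a single orbit $\Gamma$, and any $W$ with $dW\neq0$ there. In both cases, Proposition~\ref{p:sharp} gives a quantum limit $\nu=\nu_{1,\infty}^+$ carried by $\Gamma$. It is not invariant by $\Omega_W$.

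\emph{The Hamiltonians $\overline F_s$ with $0<s<1$ are needed in Theorem~\ref{t:general}(3).} Fix such an $s$. Choose $W$ so that $\overline F_s=(1-s)W+s\kappa$ attains its maximum on a single orbit $\Gamma$, on which $d\kappa\ne0$. For each $k$, apply Proposition~\ref{p:sharp} with $q_0\in\Gamma$ and with the constant value $\eps=(2k+1)^2(1-s)/(4s)$. Then $4s(2k+1)^{-2}F_k\to\overline F_s$ uniformly as $k\to\infty$. Picking $h_k$ small enough for each $k$, we obtain solutions to~\eqref{e:eigen} with $h\ll\delta_h\ll1$ and $h^{-1}\ll n\ll h^{-2}$, whose quantum limit $\nu=\nbar_\infty$ is carried by $\Gamma$. This measure is invariant by $\Omega_{\overline F_{s'}}$ only for $s'=s$. In particular, it is not invariant by $\Omega_W$.

\end{document}
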